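\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\0{{\mathbf 0}}
\def\eps{\varepsilon}

\title{The possible stability regions of\\ shortest queue networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single class networks of FIFO queues fed by a Poisson stream of rate $\lambda$. On arrival and after each service a job draws a random set of stations and joins the shortest queue in it, ties being broken in a fixed order. We find all the ways in which stability can depend on $\lambda$ over a compact interval: the rates giving positive recurrence and the rates giving transience form two disjoint $F_\sigma$ sets, and every such pair of sets occurs. For example, some network is stable exactly at the rational rates in the interval. Two choices per job suffice, and the service times may have any laws with given means supported on given short intervals. As corollaries, stability of these networks is undecidable, even for one fixed network with $\lambda$ as the only input, and their queues need not have asymptotic speeds.
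\end{abstract}

\section{Introduction}

In the supermarket model an arriving job is shown a set of stations, its neighbourhood, and joins the shortest queue (JSQ) there. When jobs leave after one service the long term behaviour is well understood. Stability is decided by comparing arrival and service rates, see Foss and Chernova \cite{FC}, Foley and McDonald \cite{FM} and Bramson \cite{Br}. For exponential service MacPhee, Menshikov and Vachkovskaia \cite{MMV} proved more. The stations fall into clusters, which can be computed from a flow problem, and the (unreflected) queues of a cluster move at a common deterministic speed.

Much less is known when jobs are routed onwards after service, as in a Jackson network. Dai, Hasenbein and Kim \cite{DHK} gave stability criteria in terms of means for two stations and for homogeneous routing. They also showed that with more stations the distributions and the tie-breaking rule can matter, and the general classification was left open. That work was the motivation for \cite{MMV}, where it is suggested that clustering may survive non-exponential service and perhaps also feedback. So there are two questions. What does the stability region of a JSQ network look like, and do its queues have speeds?

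Our main result, Theorem \ref{char}, answers the first question. On any compact interval of arrival rates the only constraint on the recurrence classification is a topological one, which holds for soft reasons. The stable rates can form an open set with infinitely many components, a Cantor set, or the set of rationals. Theorem \ref{universal} shows that a single network produces all the possibilities as one routing probability is varied. Theorem \ref{speeds} answers the second question negatively, so the description in \cite{MMV} does not extend to networks having both feedback and general service times. Theorem \ref{undec} says that no algorithmic stability criterion exists for the model of \cite{DHK}.

The closest earlier results are the undecidability theorems of Gamarnik \cite{G} and of Gamarnik and Katz \cite{GK}. The networks in \cite{GK} are multiclass and use priorities. Their arrivals and services are deterministic, and they have finite buffers and zero service times. Ours have one class, FIFO service, Poisson input, infinite buffers and positive service times which may have densities. Baeumer and Kresin \cite{BK} recently proved undecidability for a different stochastic model, Hawkes processes with inhibition. Particular examples of non-monotone stability were found by Feige \cite{Fe} for adaptive packet routing and by Dai, Hasenbein and Vande Vate \cite{DHV} for multiclass fluid networks.

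To prove the theorems we make the network measure its own arrival rate and act on the result. Suppose a regular stream of jobs is offered to a station that is too slow to accept more than every second one. A single earlier job then determines which half of the stream overflows. This gives logic gates, and from them we build a counter machine that controls the feedback to a bottleneck station. Keeping counters in queues, and testing a server by trying to enter it, are ideas from \cite{G,GK}. The need to control a machine from all of its configurations goes back to Hooper \cite{H}. The statistical tests run by our machine adapt those of Cover \cite{C} and Dembo and Peres \cite{DP}, who found the role of $F_\sigma$ sets in testing with finitely many errors.

\subsection{Model details and notation}

\begin{df}
A \emph{JSQ network} has stations $1,\dots,N$, each with one non-idling FIFO server and unlimited waiting room. Service times at station $j$ are positive and i.i.d. Jobs arrive in a Poisson stream of rate $\lambda$. An arriving job draws a \emph{neighbourhood} $S\subseteq\{1,\dots,N\}$ with probability $p_{0,S}$, and a job completing service at $j$ draws $S$ with probability $p_{j,S}$. If $S=\emptyset$ the job leaves. Otherwise it joins the station of $S$ holding the fewest jobs, counting any job in service, and ties go to the smallest label. Arrivals, service times and draws are all independent. Simultaneous events are handled one at a time in a fixed order.
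\end{df}

This is the model of \cite{DHK} with Poisson input and a deterministic tie-breaking rule. We call the network \emph{open} if, whichever stations it joins, a job has probability bounded away from zero of leaving within its next $N$ services.

The queue lengths $X_j(t)$ and the residual service times form a Markov process. We write $|x|$ for the number of jobs in state $x$ and $\0$ for the empty state. Let $\tau$ be the first time at which a departure leaves the network empty. This is a regeneration time.

\begin{df}
The network is \emph{positive recurrent} if $\E_\0\tau<\infty$, \emph{transient} if $\P_\0(\tau=\infty)>0$, and \emph{null recurrent} otherwise. Keeping all other data fixed, we write $\Lambda_+$ and $\Lambda_\infty$ for the sets of $\lambda>0$ at which it is positive recurrent and transient respectively.
\end{df}

Our examples do not rely on exact timing, and the next definition lets us say so.

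\begin{df}
A \emph{design} consists of routing probabilities, rational \emph{nominal times} $s_j$ and a rational $\eps$ with $0<\eps<\min_j s_j$. A network \emph{conforms} to the design if it has these routing probabilities and the service times at each station $j$ have mean $s_j$ and lie in $[s_j-\eps,s_j+\eps]$. Residual service times are then at most $s_j+\eps$. The design is \emph{rational} if its routing probabilities are rational.
\end{df}

Throughout, $I=[a,b]$ with $0<a<b$ rational. A set $U\subseteq I$ is $F_\sigma$ if it is a countable union of closed sets. Equivalently, $U=\bigcup_k\{u_k=0\}$ for some continuous $u_k:I\to[0,\infty)$. We call $U$ \emph{effective} if the $u_k$ can be chosen so that some program, given $k$ and $n$, outputs a rational piecewise linear function uniformly within $2^{-n}$ of $u_k$.

\subsection{Results}

\begin{theo}\label{char}
Let $U,T\subseteq I$. There is a JSQ network with $\Lambda_+\cap I=U$ and $\Lambda_\infty\cap I=T$ if and only if $U$ and $T$ are disjoint $F_\sigma$ sets.
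\end{theo}

The substance is in the existence statement. We prove it in a stronger form which covers all initial states.

\begin{theo}\label{universal}
Let $U,T\subseteq I$ be disjoint $F_\sigma$ sets. There is an open design, with at most two stations in any neighbourhood, such that every conforming network behaves as follows for $\lambda\in I$.
\begin{enumerate}[(i)]
\item If $\lambda\in U$ there is a constant $C$ with $\E_x\tau\le C(1+|x|)$ for all states $x$.
\item If $\lambda\notin U\cup T$ then $\P_x(\tau<\infty)=1$ for all $x$, but $\E_\0\tau=\infty$.
\item If $\lambda\in T$ then $\P_\0(\tau=\infty)>0$. There are a station $M$ and a constant $v>0$ such that $X_M(t)/t\to v$ a.s.\ from every initial state.
\end{enumerate}
The design can be chosen to depend on $(U,T)$ only through the probability $p$ of one two-way routing decision. If $U$ and $T$ are effective it can instead be chosen rational, and computed from $a$, $b$ and programs for $U$ and $T$.
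\end{theo}

In case (i) the process is positive Harris recurrent, since $\0$ is an atom. As an example, there is a rational design for which $\lambda\in I$ gives positive recurrence when $\lambda$ is rational, transience when $\lambda-\sqrt2$ is rational, and null recurrence otherwise.

The same networks show that speeds need not exist.

\begin{theo}\label{speeds}
The designs in Theorem \ref{universal} can be chosen to have a station $B$ such that, for every $\lambda\in T$ and every initial state,
\[ 0=\liminf_{t\to\infty}\frac{X_B(t)}{t}<\limsup_{t\to\infty}\frac{X_B(t)}{t}\quad\text{a.s.} \]
\end{theo}

For the last result, call a network \emph{elementary} if its routing probabilities are rational and its service times are rational constants. Uniform laws on intervals with rational endpoints would serve equally well.

\begin{theo}\label{undec}
\begin{enumerate}[(i)]
\item However large $b/a$ is, no algorithm can decide whether an open elementary JSQ network has $I\subseteq\Lambda_+$ or $I\subseteq\Lambda_\infty$, even given that one of the two holds.
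\item There is a fixed open elementary JSQ network for which no algorithm can decide whether a given rational $\lambda\in I$ belongs to $\Lambda_+$.
\end{enumerate}
\end{theo}

\begin{rmk}
Theorem \ref{universal} needs non-exponential service. Suppose $x\le y$ coordinatewise and a job with the same neighbourhood is added to both. If it joins station $i$ in $x$, and $x_i=y_i$, then it also joins $i$ in $y$, so the order is preserved. With exponential service the usual coupling (compare \cite[Lemma 3]{MMV}) therefore makes the busy period stochastically increasing in $\lambda$. Then $\Lambda_+$ and $\Lambda_\infty$ are intervals. \quad${}_\Box$
\end{rmk}

Our construction uses the fixed order for ties and the bounds on the service times. We do not know whether the theorems hold when ties are broken uniformly at random, or when all service times are of phase type.

\section{Proofs}

The letters $C$ and $c$ denote positive constants which may change from line to line. They may depend on the network and on $\lambda$, but never on the initial state. Multiplying all service times by a rational number rescales $\lambda$, so we assume that $b\le1/4$.

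\subsection{Preliminaries for Theorem \ref{universal}: the network}\label{network}

We first describe a design that can run an arbitrary finite automaton. It involves a large integer $m\ge10$, and we set
\[ \eps=\frac1{1000m^2},\qquad \eta=\frac1{6m}. \]
Jobs leave the network after service wherever we give no other instruction.

Certain stations are called \emph{auxiliary}, and these have larger labels than all the rest. Each auxiliary station receives jobs from just one station, its \emph{feeder}, whose nominal time exceeds its own by more than $2\eps$. To \emph{offer} a job to a non-auxiliary station $G$ with \emph{overflow} $O$ is to give it the neighbourhood $\{G,O\}$, where $O$ is auxiliary. Suppose $O$ is empty. The job then joins $G$ if $G$ is empty, and we say it is \emph{accepted}. Otherwise it is \emph{refused} and joins $O$. All other neighbourhoods are singletons.

\paragraph{Clock and distributor}
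The \emph{clock} $M$ has nominal time $1$ and its departures are called \emph{ticks}. Each external arrival joins $M$ with probability $1-\eta$. The \emph{distributor} consists of stations $R_i$ and auxiliary stations $O_i$, $0\le i<m$, with nominal times
\[ s_{R_0}=m-\tfrac12,\qquad s_{R_i}=m-\tfrac32\quad(i\ge1),\qquad s_{O_i}=\frac{m-i}{100m^2}. \]
Ticks are offered to $R_0$ with overflow $O_0$. For $1\le i<m$, jobs leaving $O_{i-1}$ are offered to $R_i$ with overflow $O_i$.

We will see that, while $M$ stays busy, time soon divides into \emph{cycles} of $m$ ticks. In each cycle $R_i$, $1\le i<m$, releases one job at a time close to $i$ after the start of the cycle. We call this time \emph{slot} $i$ and this job \emph{pulse} $i$. The components below use disjoint sets of slots.

\paragraph{Wires, sinks and coins}
A \emph{wire} is an auxiliary station fed by some $R_i$, with an integer nominal time between $1$ and $m-2$. This time is chosen so that a pulse entering the wire comes out at the slot where it is needed. In each cycle the wire carries the bit $1$ if it receives the pulse and $0$ if it does not. A \emph{sink} is an auxiliary station of nominal time $1/2$. A \emph{coin} sends one pulse to a wire with a given probability. There are two coins, with probabilities $1/4$ and $p$.

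\paragraph{Gates}
A \emph{gate} of width $k$ is a station $G$ of nominal time $3/2$ which uses slots $g,\dots,g+2k$. Its input wires deliver at slot $g$. Their jobs are offered to $G$, each wire having its own sink as overflow. For $1\le i\le2k$ pulse $g+i$ is offered to $G$. Its overflow is an output wire when $i$ is even and a sink when $i$ is odd.

If some input is present then $G$ accepts one input, refuses pulse $g+1$, accepts pulse $g+2$, and continues to alternate. If no input is present then $G$ accepts the pulses with $i$ odd and refuses those with $i$ even. So each of the $k$ output wires carries the NOR of the inputs.

\paragraph{Registers and the meter}
A \emph{register} is a station of nominal time $3m$. It receives jobs from one gate output wire, of nominal time $1$. Jobs leaving the register join its \emph{sensor}, a station of nominal time $2m/3$. One pulse per cycle, the \emph{probe}, is offered to the sensor with a wire as overflow. The \emph{meter} $A$ is a station of nominal time $3m$ with a sensor of the same kind. Its only input consists of the external arrivals that do not join $M$.

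\paragraph{The valve}
The \emph{valve} is a gate of width $f$ with one input, all of whose overflows are sinks. It is \emph{on} in a cycle if the input is present. The jobs leaving the valve station itself, or the sinks of its odd pulses, are called \emph{candidates}. Each candidate returns to $M$ with probability $1-a/4$ and otherwise leaves. A cycle produces $2f+1$ candidates if the valve is on and $f$ if it is off. Every closed route passes through this return, so the network is open.

\paragraph{Assembly}
Take a finite automaton which in each cycle reads the sensor and coin bits, updates its state, and outputs one bit for each register and one for the valve. Encode its states by bit strings. The zero string, and any unused string, stands for the initial state. Express the updates and outputs by an acyclic circuit of NOR gates.

Give the first slots to the probes and coins, the next to the gates in the order of the circuit, and the last to the valve. The state is passed to the next cycle on wires running from late gates to early ones. Such a wire runs from a slot $i$ to a slot $g\le i-2$, so its nominal time $m-i+g$ is allowed. We can take $m=m_0+2f$, where $m_0$ depends only on the automaton. Choose $f$ so large that $m\ge10$ and
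\begin{equation}\label{v0}
v_0:=(1-\eta)a+\Bigl(1-\frac a4\Bigr)\frac{2f}{m(1+\eps)}-\frac1{1-\eps}>0 .
\end{equation}
This is possible because $v_0\to3a/4$ as $f\to\infty$.

\medskip
We now check that the components work, whatever the initial state. Call a state \emph{settled} if the following hold at all times in every possible evolution from it:
\begin{enumerate}[(a)]
\item each auxiliary station is empty whenever its feeder completes a service;
\item each $R_i$ and each gate holds at most one job, and each sensor at most two.
\end{enumerate}
States reached from a settled state are settled. In a settled state there are at most $2N$ jobs outside $M$, $A$ and the registers.

\begin{lem}\label{settle}
The state $\0$ is settled. From any state $x$ the network is settled by time $C(1+|x|)$.
\end{lem}

\begin{proof}
Departures from station $j$ are always at least $s_j-\eps$ apart. An auxiliary station therefore receives work at a rate bounded by a constant less than $1$, and it empties by time $C(1+|x|)$. After that, each job it receives has left before the next departure from its feeder. This gives (a). Up to then no station other than $M$ and $A$ has received more than $C(1+|x|)$ jobs.

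Once (a) holds, the $R_i$ and the gates accept jobs only when empty. They empty within a further time $C(1+|x|)$ and never again hold two jobs. A sensor also accepts probes only when empty, and its other jobs are at least $3m-\eps$ apart. So it too empties in time $C(1+|x|)$. Each of its later busy periods contains at most one probe and one other job, because $4m/3+2\eps<3m-\eps$. In state $\0$ all of these stations are already empty.
\end{proof}

The \emph{saturated} network is obtained by giving $M$ an inexhaustible supply of jobs. We say that it starts \emph{fresh} if $M$ begins a service at time $0$ and all other stations are empty.

\begin{lem}\label{sync}
There is a constant $t_0$ such that the saturated network, started from any settled state, has the following properties from time $t_0$ on.
\begin{enumerate}[(i)]
\item Each $R_i$, $i\ge1$, releases one pulse per cycle, within $1/20$ of slot $i$.
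\item The gates work as described, so the automaton runs correctly from some state.
\item A probe is refused if and only if the corresponding register or meter has had a departure since the previous probe.
\end{enumerate}
After a fresh start these properties hold from the first cycle, and the automaton begins in its initial state.
\end{lem}

\begin{proof}
By (a), an offered job is accepted exactly when the station it is offered to is empty. The nominal times of the $O_i$ sum to at most $1/100$. The errors in service times that accumulate over two cycles are much smaller than this. So all the event times in the distributor, wires and gates are within $1/20$ of their nominal values, while each comparison that we make has a margin of at least $1/2$.

(i) Station $R_0$ accepts every $m$th tick. Number the ticks modulo $m$ so that it accepts those with residue $0$. Suppose that, from some time on, $R_l$ accepts exactly the ticks with residue $l$ for every $l<i$. Then $R_i$ is offered exactly those with residues $i,\dots,m-1$. After accepting a tick it is busy for the next $m-2$ ticks and empty for the one after. So if it accepts residue $l>i$, it next accepts residue $l-1$. If it accepts residue $i$, then the tick with residue $i-1$ is not offered to it, and it next accepts residue $i$ again. Within $m+2$ cycles it therefore accepts exactly the ticks with residue $i$. By induction all the $R_i$ lock in bounded time. Let each cycle start at time $m-3/2$ after a tick with residue $0$, and (i) follows.

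(ii) Two cycles later, jobs reach the gates only in their proper slots, and each gate is empty just before its first slot. The alternation described above then takes place.

(iii) Within bounded time each sensor has been empty. From then on, by the proof of Lemma \ref{settle}, each of its busy periods holds at most one job from the register (or meter). An accepted probe starts service at once and leaves before the next probe. So just after any probe the sensor holds exactly one job, and that job leaves before the next probe. If no job comes from the register in between, the next probe is accepted.

Suppose instead that a job does come. None came in the previous interval between probes, since such jobs are at least $3m-\eps$ apart. So the previous probe was accepted. The two services together take at least $4m/3-2\eps>m+1$, and the next probe is refused.

After a fresh start, tick $i$ is accepted by $R_i$ for $0\le i<m$, so the distributor is locked at once. No job reaches a gate or a sensor before the first cycle, and the state bits read in that cycle are all zero.
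\end{proof}

Next we turn the registers into counters. A \emph{machine} has finitely many control states and finitely many counters, and works in \emph{steps} of six cycles. In each step the control state sets the valve on or off, and prescribes one operation for each counter: either add $0$, $1$, $2$ or $3$, or try to subtract $1$. A subtraction fails if the counter is zero. The next control state may depend on which subtractions succeeded, on one toss of each coin, and on the number $e_n$ of departures from $A$ in $(\sigma_{n-1},\sigma_n]$. Here $\sigma_n$ is the time of the meter's probe in the last cycle of step $n$. Note that $e_n\le3$, and that $e_n=0$ implies that $A$ was empty at time $\sigma_{n-1}$.

\begin{lem}\label{machine}
Every machine can be run by an automaton of the above kind, with one register for each counter. From any settled state with $r$ jobs in the registers, the saturated network starts within bounded time to run the machine correctly, from some control state and with counters totalling at most $r+C$. After a fresh start it runs the machine from its initial state with all counters zero.
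\end{lem}

\begin{proof}
Fix a register. In cycle $k$ let $d_k$ be its sensor bit and $u_k$ the bit sent to it. Define the counter $y_k$ to be $d_k$ plus the number of jobs in the register at the probe of cycle $k$. By Lemma \ref{sync}(iii),
\[ y_{k+1}=y_k-d_k+u_k . \]
Two consecutive bits $d_k$ cannot both be $1$. If $y_k=0$ then $d_k=0$, and if $y_k\ge1$ then one of $d_k,\dots,d_{k+4}$ is $1$.

By default the automaton sets $u_k=d_k$, which keeps $y$ constant. To add $h\le3$ it sets $u_k=1$ in the first $h$ cycles of the step in which $d_k=0$; there are at least three such cycles. To subtract it sets $u_k=0$ in the first cycle of the step in which $d_k=1$. There is such a cycle exactly when the counter is positive. The automaton counts cycles modulo $6$, so from any state it begins a step within six cycles. Finally, a register receives only boundedly many jobs in bounded time.
\end{proof}

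\subsection{Preliminaries for Theorem \ref{universal}: the program}

We encode the pair $(U,T)$ by a sequence of binary words. A word $w=w_0\dots w_{\ell-1}$ \emph{says} $z\in\{0,1\}$ at $\lambda$ if $w_i=z$ whenever $|i-\ell\lambda|\le2$.

\begin{lem}\label{words}
There is an infinite sequence of words with the following properties. At each $\lambda\in U$ all but finitely many say $0$. At each $\lambda\in T$ all but finitely many say $1$. At every other $\lambda\in I$ infinitely many say $0$ and infinitely many say $1$. If $U$ and $T$ are effective, the sequence is computable from programs for them.
\end{lem}

\begin{proof}
Write $U=\bigcup_k\{u_k=0\}$ and $T=\bigcup_k\{t_k=0\}$. Replacing $u_k$ by $u_1\cdots u_k$, and likewise $t_k$, we may assume that the zero sets increase with $k$. Since $U\cap T=\emptyset$ the function $\rho_k=t_k/(u_k+t_k)$ is continuous. It equals $0$ exactly on $\{t_k=0\}$ and $1$ exactly on $\{u_k=0\}$. Put
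\[ g_n=\max_{k\le n}\,(1-n\rho_k)^+ . \]
At a point of $T$ we have $g_n=1$ for large $n$. At a point of $U$ we have $\inf_k\rho_k>0$, so $g_n=0$ for large $n$.

Let $\chi:\R\to[0,1]$ be piecewise linear, equal to $1$ on $[1,2]$ and to $0$ outside $(1/2,4)$. List the functions $\chi\bigl(2^l\rho_k(1-\rho_k)\bigr)$, $k\ge1$, $l\ge0$, as $\psi_1,\psi_2,\dots$. At a point of $U\cup T$ the product $\rho_k(1-\rho_k)$ vanishes for all large $k$, and each remaining $k$ gives a non-zero value for only finitely many $l$. So there $\psi_n=0$ for large $n$. At any other point every $k$ has an $l$ giving the value $1$, so $\psi_n=1$ infinitely often. Hence the functions
\[ h_{2n}=\max(g_n,\psi_n),\qquad h_{2n+1}=\min(g_n,1-\psi_n) \]
are eventually $0$ at points of $U$ and eventually $1$ at points of $T$. Elsewhere they take both values infinitely often.

Extend $h_n$ to $\R$, constant on each side of $I$. Choose $\ell\ge2$ so that $h_n$ varies by less than $1/4$ over any distance $2/\ell$. Form a word of length $\ell$ with $w_i=1$ when $h_n(i/\ell)\ge3/4$ and $w_i=0$ when $h_n(i/\ell)\le1/4$, the other letters being arbitrary. It says $z$ wherever $h_n=z$. All these operations are computable when the $u_k$ and $t_k$ are.
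\end{proof}

The words are produced by a Turing machine, the \emph{printer}. It has a one-way input tape holding a binary sequence $\omega$. It prints the words in order, each followed by a comma, at no more than one symbol per move. We set
\[ p=\sum_{i\ge1}2\omega_i3^{-i}. \]
In general $\omega$ lists the words, at two bits per symbol, and the printer just decodes it. This printer does not depend on $(U,T)$. In the effective case the printer can instead compute the words itself, and we take $\omega=0$, so that $p=0$.

Let $w(\nu)$ be the last word completed in the first $\nu$ moves. It has length at most $\nu$ and depends only on $\omega_1,\dots,\omega_\nu$. As $\nu$ increases, $w(\nu)$ runs through all the words in order.

\paragraph{The test}
The \emph{test with index} $j$ is a subroutine which starts with $j$ in one work counter and zero in the others. It does the following.
\begin{enumerate}[(1)]
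\item Compute $j^4$. Then wait, for at most $j^4$ steps, for a step with $e_n=0$.
\item Over the next $j^4$ steps, record the average $\hat\lambda$ of the $e_n$ and the frequency $\hat p$ of successes of the $p$-coin.
\item Put $\nu=\lfloor\log_3j\rfloor$. Estimate $\omega_1,\dots,\omega_\nu$ by finding the interval nearest to $\hat p$ among the $2^\nu$ intervals at level $\nu$ of the middle thirds Cantor set. Run the printer on this estimate for $\nu$ moves. If the last completed word is $w$, of length $\ell$, return the \emph{verdict} $w_{\lfloor\ell\hat\lambda\rfloor}$.
\end{enumerate}
The verdict is $0$ if $j<2$, if the wait fails, or if the required letter does not exist.

The test takes a number of steps polynomial in $j$. Indeed, counters can do arithmetic in time polynomial in the numbers involved, and a tape of length $O(\log j)$ can be held in two counters of polynomial size \cite{Mi}.

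Call the estimates \emph{accurate} if $|\hat\lambda-\lambda|\le1/j$ and $|\hat p-p|<1/(2j)$. The Cantor intervals are at least $3^{-\nu}\ge1/j$ apart, and $\ell\le j$. So if a completed test has accurate estimates and $w(\nu)$ says $z$ at $\lambda$, then its verdict is $z$.

\paragraph{The main program}
The machine has counters $B$, $B'$ and $J$ besides its work counters. It operates in \emph{rounds} of four stages, with the valve on. Its initial state is the start of a round.
\begin{enumerate}[Stage 1.]
\item Empty $B'$ and the work counters.
\item Copy $J$ to a work counter. To do this, empty $J$ into two work counters at once and then empty one of them back into $J$.
\item In each step try to subtract $1$ from $B$, add $2$ to $B'$, and perform one step of the test unless it has finished. Stop when the subtraction fails. An unfinished test has verdict $0$.
\item Toss the $1/4$-coin. If the verdict is $1$ or the toss succeeds, empty $B'$ into $B$, add $1$ to $J$ and start a new round. Otherwise enter the final mode.
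\end{enumerate}
In the \emph{final mode}, which it never leaves, the machine tries in every step to subtract from all its counters. The valve is off in a step exactly when the previous step was in the final mode and all its subtractions failed.

This machine determines the automaton, and hence the design of Section \ref{network}. Only $p$ depends on $(U,T)$ in the general case. In the effective case the design is rational and is computed from the printer.

Every loop in Stages 1--4 ends when certain counters, to which it does not add, reach zero. So from any control state, with counters totalling $r$, the machine reaches the start of a round or the final mode within $C(1+r)$ steps. Number the rounds from then on $0,1,\dots$. Each round changes $(B,J)$ to $(2B+2,J+1)$. It follows that
\begin{equation}\label{rounds}
\text{round $i$ has index at least $i$ and lasts at most $C2^i(1+r)$ steps,}
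\end{equation}
and that the counters total at most $C2^i(1+r)$ during it. After a fresh start, round $j$ has index $j$ and its Stage 3 lasts $2^{j+1}-1$ steps.

\paragraph{The meter}
Station $A$ is an autonomous M/G/1 queue with bounded service times and load $3m\eta\lambda\le1/8$. We use some standard facts about its workload $W(t)$, see \cite{As}.

If $W(0)=0$ then $W(t)$ is stochastically smaller than the stationary workload. So $\P(W(t)=0)\ge7/8$, and $W(t)$ and $X_A(t)$ have exponential tails uniformly in $t$. Consequently
\begin{equation}\label{Z}
Z_\delta:=\sup_{t\ge0}\,(W(t)-\delta t)\quad\text{has finite mean for every }\delta>0 .
\end{equation}
From a general initial workload the queue empties in mean time at most $8W(0)/7$. Markov's inequality then gives
\begin{equation}\label{empty}
\P(W(t)=0)\ge\tfrac{13}{21}\cdot\tfrac78>\tfrac12\quad\text{for all }t\ge3W(0).
\end{equation}
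In the saturated network the probe times depend only on the clock and the distributor, so they are independent of $A$.

The \emph{endless run} is the run of the machine after a fresh start, with every toss in Stage 4 treated as a success.

\begin{lem}\label{test}
In the saturated network:
\begin{enumerate}[(i)]
\item given the past at the start of a round with index $j$, the probability that its test obtains estimates which are not accurate is at most $Ce^{-cj}$;
\item in the endless run, a.s.\ all but finitely many tests are completed with accurate estimates.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Hoeffding's inequality deals with $\hat p$. For $\hat\lambda$, put $k=j^4$. The wait can end at one of $k$ steps, and these steps are known at the start of the round. Fix one of them, $n+1$ say. If the wait ends there, then $A$ is empty at $\sigma_n$ and $e_{n+1}=0$. Hence
\[ k\hat\lambda=Y-X_A(\sigma_{n+k+1}), \]
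where $Y$ is the number of arrivals at $A$ in $(\sigma_n,\sigma_{n+k+1}]$.

Condition on the past at $\sigma_n$, with $A$ empty. The length $\Delta$ of this interval is independent of the future of $A$. It differs by a bounded amount from a sum of $6mk$ new service times of $M$, which are bounded and have mean $1$. So each of the events
\[ |\Delta-6mk|>j^3,\qquad |Y-\eta\lambda\Delta|>j^3/3,\qquad X_A(\sigma_{n+k+1})>j^3/3 \]
has probability at most $Ce^{-cj^2}$. If none of them occurs then $|k\hat\lambda-k\lambda|\le j^3$, since $6m\eta=1$. Now sum over the $k$ possible steps.

(ii) For large $j$, Stage 3 is long enough for the test to finish. Round $j$ ends by step $C2^j$. If its wait fails, then for some $n\le C2^j$ there are at least $k$ departures from $A$ in $(\sigma_n,\sigma_{n+k}]$. For fixed $n$ these departures number at most $X_A(\sigma_n)$ plus a Poisson variable of mean at most $k/3$. The wait therefore fails with probability at most $C2^je^{-cj^4}$. Combine this with (i) and the Borel--Cantelli lemma.
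\end{proof}

Increase $t_0$ so that $t_0\ge1$ and so that, from any settled state, at least one whole step has been run correctly by time $t_0$. Let $\theta$ be the first time after $t_0$ at which the saturated network begins a step with the valve off. From time $\theta$ on, the registers are empty and the valve stays off.

\begin{lem}\label{halt}
Let $\lambda\in I$ and start the saturated network from a settled state with $r$ jobs in the registers.
\begin{enumerate}[(i)]
\item If $\lambda\notin T$ then $\theta<\infty$ a.s. If $\lambda\in U$ then $\E\theta\le C(1+r)$.
\item After a fresh start, $\E\theta=\infty$ if $\lambda\notin U$, and $\P(\theta=\infty)>0$ if $\lambda\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $j$ is large and that $w(\lfloor\log_3j\rfloor)$ says $0$ at $\lambda$. In a round with index $j$, verdict $1$ then requires estimates that are not accurate. By Lemma \ref{test}(i) such a round is followed by another with conditional probability at most $1/12+1/4=1/3$.

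If $\lambda\notin T$ this applies to infinitely many $j$, so the final mode is reached a.s. If $\lambda\in U$ it applies to all $j\ge j_0$, for some $j_0$ depending on $\lambda$. The time spent emptying the counters in the final mode is at most linear in their total. So (\ref{rounds}) gives
\[ \E\theta\le C(1+r)\sum_{i\ge0}2^i3^{-(i-j_0)^+}\le C(1+r). \]

(ii) Let $L_j$ be the number of verdicts $0$ in rounds $0,\dots,j-1$ of the endless run. The $1/4$-coin is independent of the endless run, so the machine reaches round $j$ with probability $\E\,4^{-L_j}$. If $\lambda\in T$ then $\sup_jL_j<\infty$ a.s.\ by Lemma \ref{test}(ii). Hence $\P(\theta=\infty)>0$.

If $\lambda\notin U$ there are infinitely many $\nu$ for which $w(\nu)$ says $1$. For all large such $\nu$, Lemma \ref{test}(ii) shows that with probability at least $1/2$ all the rounds $3^\nu\le j<3^{\nu+1}$ of the endless run have verdict $1$. The machine thus reaches round $3^{\nu+1}$ with probability at least $\frac12\,4^{-3^\nu}$, and it takes time at least $2^{3^{\nu+1}}=8^{3^\nu}$ to do so. Therefore $\E\theta\ge\frac12\,2^{3^\nu}$ for arbitrarily large $\nu$.
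\end{proof}

\subsection{Proof of Theorem \ref{universal}}

We return to the real network. Whenever $M$ idles the timing may be disrupted, and the machine may be left in an arbitrary configuration. We deal with this by treating the busy periods of $M$ as repeated trials.

Call a state \emph{ready} if it is settled, $A$ is empty and $X_M\ge2$. Whenever $A$ is empty, there is a probability bounded away from zero that in the next half unit of time three jobs arrive at $M$ and none at $A$. So
\begin{equation}\label{ready}
\text{from a settled state, a ready state is reached in mean time at most }C(1+X_A).
\end{equation}
A \emph{trial} starts in a ready state and ends at the first time $\beta$ at which $M$ is empty. The next trial starts at the next ready time.

Start a trial at time $0$. Run the saturated network from the same state, using the same service times, the same coins and the same arrivals at $A$. This defines $\theta$. Up to time $\beta$ the two networks agree outside $M$, and $X_M(t)$ equals
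\[ \xi(t)=X_M(0)+\Pi(t)+\Gamma(K(t))-D(t). \]
Here $K(t)$ and $D(t)$ count the candidates and the ticks of the saturated network, $\Pi$ is the Poisson process of external arrivals at $M$, and $\Gamma(n)$ is the number of the first $n$ candidates that return. The processes $\Pi$ and $\Gamma$ are independent of the saturated network.

Apart from a bounded initial period, the valve is on until time $\theta$. So for $t\le\theta$ we have
\[ K(t)\ge\kappa(t):=\Bigl\lfloor\frac{2ft}{m(1+\eps)}-C\Bigr\rfloor^+ . \]
Also $D(t)\le1+t/(1-\eps)$. Hence
\begin{equation}\label{zeta}
\xi(t)\ge\zeta(t):=1+\Pi(t)+\Gamma(\kappa(t))-\frac t{1-\eps}\qquad(t\le\theta).
\end{equation}
The process $\zeta$ is independent of the saturated network, and its law does not depend on the initial state. By (\ref{v0}) it has drift at least $v_0>0$, so Chernoff bounds give
\begin{equation}\label{chernoff}
\P(\zeta(u)\le0\text{ for some }u\ge t)\le Ce^{-ct}.
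\end{equation}
Moreover $\zeta>0$ on $[0,1/2]$. The infimum of $\zeta(t)-\Pi(1/2)-v_0t/2$ over $t\ge1/2$ is a.s.\ finite and is independent of $\Pi(1/2)$, which is unbounded. So for every $L$,
\begin{equation}\label{launch}
\P\bigl(\zeta(t)\ge L+v_0t/2\text{ for all }t\ge1/2\bigr)>0 .
\end{equation}

\begin{lem}\label{trial}
There is $q>0$ such that the following hold for every ready initial state. Write $F=\{\beta\le\theta,\ \beta<\infty\}$.
\begin{enumerate}[(i)]
\item $\P(F)\le1-q$ and $\E(\beta;F)\le C$.
\item On $\{\theta<\beta\}$, the mean of $\beta-\theta$ given the past at $\theta$ is at most $C(1+X_M(\theta))$.
\item With probability at least $q$, either $\beta=\infty$ or the network empties before the next trial starts.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $F$ we have $\zeta(\beta)\le0$. Apply (\ref{launch}) with $L=1$ for the first bound and (\ref{chernoff}) for the second.

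(ii) After $\theta$ each cycle produces only $f<m/2$ candidates. The drift of $X_M$ is then at most
\[ \frac14+\frac1{2(1-\eps)}-\frac1{1+\eps}<0 , \]
and the bound follows by optional stopping.

(iii) By (\ref{Z}) we can choose $L$ so that, with probability at least $1/2$,
\[ 4W(t)+2\le L+v_0t/2\quad\text{for all }t. \]
This event is independent of the one in (\ref{launch}). When both occur, either $\theta=\beta=\infty$, or else
\begin{equation}\label{good}
\theta<\beta\quad\text{and}\quad X_M(\theta)\ge4W(\theta)+2 .
\end{equation}

Condition on a past at time $\theta$ which satisfies (\ref{good}). Then
\[ \beta-\theta\ge(1-\eps)(X_M(\theta)-1)\ge3W(\theta). \]
The valve now stays off whatever happens at $A$, so $\beta-\theta$ is independent of the future of $A$. By (\ref{empty}), $A$ is empty at time $\beta$ with probability at least $1/2$. In that case the network holds at most $2N$ jobs, since $M$ and the registers are also empty. With probability bounded away from zero, none of these jobs returns to $M$ and no new job arrives during the bounded time that they need to leave.
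\end{proof}

By Lemma \ref{settle} and (\ref{ready}), from any state $x$ the first trial starts after a mean time of at most $C(1+|x|)$. The mean number of jobs present then has a bound of the same form.

\paragraph{Part (i)}
Let $\lambda\in U$. Start a trial from $x$, and let $x'$ be the state at the start of the next trial. By Lemma \ref{halt}(i), $\E\theta\le C(1+|x|)$. Jobs reach $M$ at a bounded mean rate, so Lemma \ref{trial}(ii) gives
\[ \E\beta\le C(1+|x|). \]
For any $\delta>0$ we have $X_A(\beta)\le1+W(\beta)\le1+\delta\beta+Z_\delta$. By (\ref{Z}) and (\ref{ready}), the next trial therefore starts after a mean time of at most $C(1+|x|)$.

At time $\beta$ the registers are empty unless $F$ occurs. On $F$ they hold at most $|x|+C(1+\beta)$ jobs. By (\ref{ready}), the mean number of arrivals between $\beta$ and the next trial is at most $C(1+\E X_A(\beta))$. Using Lemma \ref{trial}(i) we obtain
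\[ \E|x'|\le(1-q)|x|+C\bigl(1+\delta(1+|x|)+\E Z_\delta\bigr), \]
with $C$ independent of $\delta$. Fix $\delta$ small enough to give $\E|x'|\le(1-q/2)|x|+C_1$ for some constant $C_1\ge1$.

Take the Lyapunov function $\Phi(x)=|x|+2C_1/q$. By Lemma \ref{trial}(iii),
\begin{align*}
\E\bigl(\Phi(x');\ \text{no emptying before the next trial}\bigr)
&\le(1-q/2)|x|+C_1+(1-q)\frac{2C_1}q\\
&=(1-q/2)\Phi(x).
\end{align*}
The mean time from the start of a trial in state $y$ to the start of the next is at most $C\Phi(y)$. Summing the geometric series gives $\E_x\tau\le C\Phi(x)$ for ready $x$. The bound for general $x$ follows.

\paragraph{Part (ii)}
Let $\lambda\notin T$. By Lemmas \ref{halt}(i) and \ref{trial}(ii) every trial ends a.s. Each trial leads to the empty state with conditional probability at least $q$. So $\tau<\infty$ a.s.\ from every state.

Now start from $\0$. With probability $1-\eta$ the first job joins $M$. Measure time from its arrival and compare with the saturated network started fresh. Here $X_M(0)=1$ and $D(t)\le t/(1-\eps)$, so (\ref{zeta}) still holds. The event $\{\zeta(t)>0\text{ for all }t\}$ has positive probability by (\ref{launch}), and it is independent of $\theta$. On this event $M$ stays busy up to time $\theta$, so $\tau\ge\theta$. If $\lambda\notin U$, Lemma \ref{halt}(ii) now gives $\E_\0\tau=\infty$.

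\paragraph{Part (iii)}
Let $\lambda\in T$. The comparison just made, together with Lemma \ref{halt}(ii), shows that from $\0$ there is a probability $q_0>0$ that $M$ is never empty after the first arrival. In particular $\P_\0(\tau=\infty)>0$.

Start from any state. On the event that every trial ends, Lemma \ref{trial}(iii) and the conditional Borel--Cantelli lemma show that the network empties infinitely often. But each emptying is the last one with conditional probability at least $q_0$. So a.s.\ some trial has $\beta=\infty$, and by Lemma \ref{trial}(ii) this trial also has $\theta=\infty$. The valve is then eventually on for ever. By the strong law of large numbers,
\[ \frac{X_M(t)}t\to v=(1-\eta)\lambda+\Bigl(1-\frac a4\Bigr)\frac{2f+1}m-1\ge v_0>0 . \]
This completes the proof of Theorem \ref{universal}. \qed

\subsection{Proof of Theorem \ref{char}}

Existence follows from Theorem \ref{universal}, for instance with constant service times $s_j$.

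For the converse take any JSQ network, and put $\phi_t(\lambda)=\P_\0(\tau>t)$. Poisson processes with rates $\lambda$ and $\lambda'$ can be coupled to agree on $[0,t]$ with probability at least $1-|\lambda-\lambda'|t$. So $|\phi_t(\lambda)-\phi_t(\lambda')|\le|\lambda-\lambda'|t$. The disjoint sets
\[ \Lambda_+=\bigcup_k\bigcap_n\Bigl\{\lambda:\int_0^n\phi_t(\lambda)\,dt\le k\Bigr\},\qquad
\Lambda_\infty=\bigcup_k\bigcap_n\{\lambda:\phi_n(\lambda)\ge1/k\} \]
therefore meet $I$ in $F_\sigma$ sets. \qed

\subsection{Proof of Theorem \ref{speeds}}

Let $B$ also denote the register that holds the counter $B$. At its probes, the queue length differs from the counter by at most $1$. We saw in part (iii) above that a.s.\ some trial has $\beta=\theta=\infty$. In this trial the machine performs infinitely many rounds. Stage 3 of round $i$ begins with the counter $B$ at least $2^i$, for $i\ge1$, and ends with it equal to $0$. By (\ref{rounds}) it begins by time $C'2^i$, for some finite random $C'$. The result follows. \qed

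\subsection{Proof of Theorem \ref{undec}}

(i) Given a Turing machine, let $(U,T)=(I,\emptyset)$ if it halts on the blank tape and $(U,T)=(\emptyset,I)$ if it does not. We can write down programs for these sets without knowing which case holds. Let $u_k\equiv0$ if the machine halts within $k$ moves, and $u_k\equiv1$ otherwise. Let every $t_k$ be the constant $2^{-l}$ if the machine halts at move $l$, and $0$ if it never halts. This constant is computable to any precision.

Theorem \ref{universal} computes a rational design from these programs. With constant service times it is an elementary network, and an algorithm as in (i) would solve the halting problem.

(ii) Put $\lambda_n=a+(b-a)/n$. Let $U$ be the set of those $\lambda_n$ for which the $n$th Turing machine halts, and let $T=\emptyset$. The points of $U$ can be listed by a program, so $U$ is effective. In the elementary network given by Theorem \ref{universal}, $\lambda_n\in\Lambda_+$ if and only if the $n$th machine halts. \qed

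\end{document}
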